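\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\titleformat{\section}{\normalfont\centering\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\bfseries}{\thesubsection}{1em}{}

\title{\normalsize\bfseries A SHORT PROOF OF THE VARIANCE BOUNDS FOR NODAL INTERSECTIONS WITH A SEGMENT ON THE 3-TORUS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maffucci bounded the variance of the number of zeros of an arithmetic random wave of eigenvalue $4\pi^2m$ along a straight segment of the three-dimensional torus. For irrational directions he saved a power of $m$ with exponent $1/7$ or $1/5$, according to the direction, and with exponent $1/4$ under a conjecture of Bourgain and Rudnick. We give a short proof of all his bounds. It yields the exponent $1/4$ in every direction, unconditionally. The main step is a mean square estimate for lattice points in parallel slabs, which follows from the Cauchy--Schwarz inequality and a count of short difference vectors.
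\end{abstract}
{\bf Keywords:} arithmetic random waves, nodal intersections, lattice points on spheres.
\\
{\bf MSC(2020):} 11P21, 60G15.

\section{Introduction}
\subsection{Toral eigenfunctions and lattice points}
Let $m\geq1$ be a sum of three squares, and write
\[
R:=\sqrt m,\qquad \mathcal E:=\{\mu\in\mathbb Z^3:|\mu|=R\},\qquad N:=\#\mathcal E .
\]
The exponentials with frequencies in $\mathcal E$ span the Laplace eigenspace of eigenvalue $4\pi^2m$ on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. We count the zeros of eigenfunctions along the segment
\[
\mathcal C:\ t\mapsto t\alpha,\qquad 0\leq t\leq L,\quad \alpha\in\mathbb R^3,\quad|\alpha|=1 .
\]
The direction $\alpha$ is called \emph{rational} if it is proportional to an integer vector.

{\em Notation.} The length $L$ is fixed throughout. Constants implied by $\ll$ and $O$ may depend on $L$, and otherwise only on the parameters shown as subscripts.

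Let $\kappa(R)$ be the largest number of coplanar points of $\mathcal E$. We need two classical facts: for every $\epsilon>0$,
\begin{align}
\label{kappa}
\kappa(R)&\ll_\epsilon R^\epsilon,\\
\label{siegel}
N&\gg_\epsilon R^{1-\epsilon}\qquad\text{if } m\not\equiv0,4,7\pmod 8 .
\end{align}
The first is a consequence of the divisor bound (see \cite[(2.6)]{BR}, or Section \ref{aux}). The second comes from the theorems of Gauss and Siegel on class numbers (see \cite[Section 4]{RWY}).

\subsection{Arithmetic random waves}
The arithmetic random wave is the real Gaussian field
\[
F(x)=\frac1{\sqrt N}\sum_{\mu\in\mathcal E}a_\mu e^{2\pi i\langle\mu,x\rangle}.
\]
Here each $a_\mu$ is a standard complex Gaussian, $a_{-\mu}=\overline{a_\mu}$, and different pairs $\pm\mu$ have independent coefficients. Its number of nodal intersections with $\mathcal C$ is
\[
\mathcal Z:=\#\{t\in[0,L]:F(t\alpha)=0\}.
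\]
Rudnick, Wigman and Yesha \cite{RWY} showed that the mean number of intersections with any smooth curve of length $L$ is $2L\sqrt{m/3}$, and they bounded the variance for two classes of curves with non-vanishing curvature.

Segments were treated by Maffucci \cite{M}. For rational $\alpha$ he proved Theorem \ref{rat} below. For $m\not\equiv0,4,7\pmod 8$ he obtained $\Var(\mathcal Z/\sqrt m)\ll_{\alpha,\epsilon}m^{-\delta+\epsilon}$ with
\begin{itemize}
\item $\delta=1/7$ if both $\alpha_2/\alpha_1$ and $\alpha_3/\alpha_1$ are irrational \cite[Theorem 1.3]{M};
\item $\delta=1/5$ if exactly one of them is irrational \cite[Theorem 1.4]{M};
\item $\delta=1/4$ for all $\alpha$, assuming a conjecture of Bourgain and Rudnick \cite[Section 2.2]{BR} on lattice points in small caps \cite[Theorem 1.6]{M}.
\end{itemize}

\subsection{Statements of the main results}
\begin{thm}[{\cite[Theorem 1.2]{M}}]
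\label{rat}
If $\alpha$ is rational, then
\[
\Var\left(\frac{\mathcal Z}{\sqrt m}\right)\ll_\alpha\frac{\kappa(\sqrt m)}N .
\]
\end{thm}
\noindent
The proof is in Section \ref{secrat}. The next theorem contains the other three bounds of \cite{M}, and removes the conjecture from the last of them.

\begin{thm}
\label{main}
Let $m\not\equiv0,4,7\pmod 8$. For every $\epsilon>0$, uniformly in the unit vector $\alpha$,
\[
\Var\left(\frac{\mathcal Z}{\sqrt m}\right)\ll_\epsilon\frac1{m^{1/4-\epsilon}} .
\]
\end{thm}
\noindent
The proof is in Section \ref{secmain}.

\subsection{Outline of the paper}
Cut $\mathcal E$ into slabs of unit width perpendicular to $\alpha$:
\[
\mathcal E_j:=\{\mu\in\mathcal E: j\leq\langle\mu,\alpha\rangle<j+1\},\qquad n_j:=\#\mathcal E_j\qquad(j\in\mathbb Z).
\]
In Section \ref{secKR} we bound the variance by $N^{-2}\sum_jn_j^2$, starting as \cite{M} does from the approximate Kac--Rice bound of \cite{RWY}. Sections \ref{secrat} and \ref{secmain} estimate this sum.

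The approach of \cite{M} is to bound the number of lattice points in each region of the sphere separately. For irrational directions it uses Diophantine approximation, the geometry of spherical segments, a cap estimate from \cite{BR}, and the Riesz energy asymptotics of \cite{BRS}; see \cite{M2,O} for later work along these lines. The best bound we know for a single slab of arbitrary direction is $n_j\ll_\epsilon R^{2/3+\epsilon}$, from the work of Huang and Zhang \cite{HZ} and Zhang and Zhu \cite[Section 3]{ZZ}. It would give $\delta=1/6$. To reach $\delta=1/4$ in this way one needs $n_j\ll_\epsilon R^{1/2+\epsilon}$, which is what the conjecture supplies in \cite{M}.

We use none of these results. We split each slab into about $\sqrt R$ cells of diameter $O(\sqrt R)$, and count the pairs of points in a cell by their difference. Both devices appear in \cite[Section 3]{ZZ}, where they are applied to one slab. What we add is the observation that the differences coming from \emph{all cells of all slabs} lie in a single set of $O(R)$ integer vectors, while a non-zero vector occurs as a difference at most $\kappa(R)$ times on the \emph{whole} sphere. So the count is made only once, and it bounds the entire sum $\sum_jn_j^2$.

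The Kac--Rice bound and \eqref{kappa} are quoted without proof in \cite{M}. For completeness, and to check that the former is uniform in $\alpha$, we prove both in Section \ref{aux}.

\section{A Kac--Rice type bound}
\label{secKR}
The process $t\mapsto F(t\alpha)$ is stationary, with the real, even covariance function
\[
r(t)=\frac1N\sum_{\mu\in\mathcal E}e^{2\pi it\langle\mu,\alpha\rangle}.
\]

\begin{lemma}[{\cite[Proposition 2.2]{RWY}}, for a segment]
\label{KR}
We have
\[
\Var\left(\frac{\mathcal Z}{R}\right)\ll\sum_{d=0}^2\int_0^L\!\!\int_0^L\left|\frac{r^{(d)}(t-s)}{R^d}\right|^2ds\,dt .
\]
\end{lemma}

\begin{prop}
\label{slabs}
We have
\[
\Var\left(\frac{\mathcal Z}{R}\right)\ll\frac1{N^2}\sum_{j\in\mathbb Z}n_j^2 .
\]
\end{prop}
\begin{proof}
For $d\leq2$, the coefficients of the exponential sum $r^{(d)}/R^d$ are $O(1/N)$. On expanding the square, each double integral in Lemma \ref{KR} is therefore
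\[
\ll\frac1{N^2}\sum_{\mu,\mu'\in\mathcal E}\left|\int_0^Le^{2\pi it\langle\mu-\mu',\alpha\rangle}dt\right|^2
\ll\frac1{N^2}\sum_{\mu,\mu'\in\mathcal E}\frac1{1+\langle\mu-\mu',\alpha\rangle^2}.
\]
If $\mu\in\mathcal E_j$ and $\mu'\in\mathcal E_{j+h}$, then $|h|\leq1+|\langle\mu-\mu',\alpha\rangle|$. Hence the last sum is
\[
\ll\sum_{h\in\mathbb Z}\frac1{1+h^2}\sum_jn_jn_{j+h}\ll\sum_jn_j^2 ,
\]
by the Cauchy--Schwarz inequality.
\end{proof}

\section{Rational lines: proof of Theorem \ref{rat}}
\label{secrat}
Write $\alpha=b/|b|$ with $b\in\mathbb Z^3$. On $\mathcal E_j$ the integer $\langle\mu,b\rangle$ lies in an interval of length $|b|$, so $\mathcal E_j$ is covered by at most $|b|+1$ planes. Thus
\[
\sum_jn_j^2\leq N\max_jn_j\leq(|b|+1)\,\kappa(R)\,N,
\]
and Proposition \ref{slabs} gives the theorem. \qed

\section{Arbitrary lines: proof of Theorem \ref{main}}
\label{secmain}
\begin{prop}
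\label{meansq}
For every $m$ and every unit vector $\alpha$,
\[
\sum_{j\in\mathbb Z}n_j^2\ll\kappa(R)\,R^{3/2},
\]
with an absolute implied constant.
\end{prop}
\begin{proof}
Take cylindrical coordinates $(\rho,\theta,z)$ about the axis $\mathbb R\alpha$, with $z=\langle\mu,\alpha\rangle$ and $0\leq\theta<2\pi$ (put $\theta=0$ on the axis). Let $Q:=\lceil\sqrt R\,\rceil$, and split each slab into the $Q$ cells
\[
\mathcal E_{j,k}:=\left\{\mu\in\mathcal E_j:\ \frac{2\pi k}Q\leq\theta<\frac{2\pi(k+1)}Q\right\},\qquad 0\leq k<Q .
\]
Let $P$ be the number of ordered pairs $(\mu,\mu')\in\mathcal E^2$ whose two points share a cell. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{CS}
\sum_jn_j^2\leq Q\sum_{j,k}(\#\mathcal E_{j,k})^2=QP .
\end{equation}

For such a pair $|z-z'|<1$. Since $\rho^2+z^2=\rho'^2+z'^2=R^2$,
\[
(\rho-\rho')^2\leq|\rho^2-\rho'^2|=|z^2-z'^2|\leq2R,
\]
and so
\[
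|\mu-\mu'|^2=(z-z')^2+(\rho-\rho')^2+4\rho\rho'\sin^2\frac{\theta-\theta'}2
\leq1+2R+\frac{4\pi^2R^2}{Q^2}\leq49R .
\]
Whichever cell the pair comes from, its difference therefore belongs to
\[
V:=\{v\in\mathbb Z^3:\ |v|\leq7\sqrt R,\ |\langle v,\alpha\rangle|<1\}.
\]
Choose $i$ with $|\alpha_i|\geq1/\sqrt3$. There are $O(R)$ choices for the two coordinates of $v\in V$ other than $v_i$, and they confine $v_i$ to an interval of length at most $2\sqrt3$. Hence $\#V\ll R$.

If $\mu-\mu'=v\neq0$, then $|\mu-v|=|\mu|$, so $\mu$ lies on the plane $2\langle\mu,v\rangle=|v|^2$. Each non-zero $v$ thus arises from at most $\kappa(R)$ pairs in $\mathcal E^2$. The vector $v=0$ arises from $N$ pairs, and slicing by the first coordinate gives $N\leq(2R+1)\kappa(R)$. Altogether
\[
P\leq N+\kappa(R)\,\#V\ll\kappa(R)\,R .
\]
Insert this and $Q\leq2\sqrt R$ into \eqref{CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
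By Propositions \ref{slabs} and \ref{meansq}, followed by \eqref{kappa} and \eqref{siegel},
\[
\Var\left(\frac{\mathcal Z}{\sqrt m}\right)\ll\frac{\kappa(R)\,R^{3/2}}{N^2}\ll_\epsilon R^{-1/2+2\epsilon}=m^{-1/4+\epsilon}.\qedhere
\]
\end{proof}

\section{Proofs of the auxiliary results}
\label{aux}
Both results proved here are known. For Lemma \ref{KR} we follow the division into singular and non-singular squares of \cite[Section 2]{RWY}. The explicit computations made there are replaced by a parity argument and by Jensen's formula, a standard tool for zeros of Gaussian processes (see e.g.\ \cite{BDFZ}).

\begin{proof}[Proof of Lemma \ref{KR}]
Put $\sigma:=2\pi R/\sqrt3$ and $\omega_\mu:=\sqrt3\langle\mu,\alpha\rangle/R$, and rescale:
\[
g(t):=F(t\alpha/\sigma)=\frac1{\sqrt N}\sum_{\mu\in\mathcal E}a_\mu e^{i\omega_\mu t},\qquad c(t):=r(t/\sigma).
\]
We have $|\omega_\mu|\leq\sqrt3$. Also $N^{-1}\sum_\mu\omega_\mu^2=1$, because $\mathcal E$ is invariant under permutations and sign changes of the coordinates. So $X(t):=(g(t),g'(t))$ is a standard Gaussian vector in $\mathbb R^2$. The cross-covariance matrix of $X(s)$ and $X(t)$ is $B(t-s)$, where
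\[
B=\begin{pmatrix}c&c'\\-c'&-c''\end{pmatrix}.
\]
As $|c'|,|c''|\leq1$ and $|c'''|\leq\sqrt3$, we have $\|B'\|\leq\sqrt6$ in the Hilbert--Schmidt norm.

Divide $[0,\sigma L]$ into $\lceil20\sigma L\rceil$ closed intervals $I_i$ of equal length $\ell$, so that $1\ll\ell\leq1/20$. On each square $I_i\times I_j$ the norm $\|B(t-s)\|$ varies by less than $1/4$. Let $Z_i$ be the number of zeros of $g$ in $I_i$; then $\mathcal Z=\sum_iZ_i$ almost surely. The lemma follows, on summing over $i,j$ and undoing the scaling, from
\begin{equation}
\label{cov}
|\Cov(Z_i,Z_j)|\ll\iint_{I_i\times I_j}\|B(t-s)\|^2\,ds\,dt .
\end{equation}

Suppose first that $\|B(t-s)\|\leq1/2$ on the whole square. Then $I_i$ and $I_j$ are disjoint, since $\|B(0)\|=\sqrt2$. The vector $(X(s),X(t))$ has the non-singular covariance matrix $\left(\begin{smallmatrix}\mathrm{Id}&B\\B^T&\mathrm{Id}\end{smallmatrix}\right)$; call its density $p_B$, and set
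\[
K(B):=\iint_{\mathbb R^2}|xy|\,p_B(0,x,0,y)\,dx\,dy .
\]
Under this non-degeneracy, the Kac--Rice formulas (\cite[Theorem 3.2]{AW}; see \cite[Section 2.3]{RWY} for two disjoint intervals) state that
\[
\mathbb E[Z_iZ_j]=\iint_{I_i\times I_j}K(B(t-s))\,ds\,dt,\qquad
\mathbb E[Z_i]\,\mathbb E[Z_j]=\frac{\ell^2}{\pi^2}=\ell^2K(0).
\]
The function $K$ is smooth on the ball $\|B\|<1$ of real $2\times2$ matrices, and the substitution $y\mapsto-y$ shows that $K(-B)=K(B)$. Hence $K(B)-K(0)=O(\|B\|^2)$ for $\|B\|\leq1/2$, which gives \eqref{cov}.

Otherwise $\|B(t-s)\|\geq1/4$ on the whole square, and the right side of \eqref{cov} is $\gg1$. By Cauchy--Schwarz and stationarity it suffices to show that $\mathbb E[Y^2]\ll1$, where $Y$ counts the zeros of the entire function $g$ in the disc $|\zeta|\leq1$. Let $M$ be the mean of $|g|$ on the circle $|\zeta|=2$. There $\mathbb E|g(\zeta)|^2\leq e^{4\sqrt3}$, so $\mathbb E[M]\ll1$. Jensen's formula and the concavity of the logarithm give $2^Y\leq M/|g(0)|$. Since $g(0)$ is a standard real Gaussian, H\"older's inequality yields
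\[
\mathbb E[Y^2]\ll\mathbb E\big[2^{Y/3}\big]\leq\big(\mathbb E[M]\big)^{1/3}\big(\mathbb E\big[|g(0)|^{-1/2}\big]\big)^{2/3}\ll1 .\qedhere
\]
\end{proof}

\noindent
We end with the usual reduction of \eqref{kappa} to the divisor bound.

\begin{proof}[Proof of \eqref{kappa}]
Consider a plane containing three distinct points of $\mathcal E$; they are not collinear. Let $u,u'$ be two independent differences of these points, and put $b:=u\times u'$ and $w:=b\times u$. The integer vectors $u,b,w$ are orthogonal, and $|w|=|b||u|$. For $\mu\in\mathcal E$ on the plane, the integer $h:=\langle\mu,b\rangle$ is constant. The integers $x:=\langle\mu,w\rangle$ and $y:=\langle\mu,u\rangle$ then determine $\mu$, and
\[
x^2+|b|^2y^2=|u|^2(m|b|^2-h^2)=:D,\qquad 0<D\ll R^8 .
\]
So $x+i|b|y$ is an algebraic integer of norm $D$ in the imaginary quadratic field $\mathbb Q(i|b|)$. The ring of integers of this field has at most $6$ units and at most $\tau(D)$ ideals of norm $D$, where $\tau$ is the divisor function. The plane therefore contains at most $6\tau(D)\ll_\epsilon R^\epsilon$ points of $\mathcal E$.
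\end{proof}

\end{document}
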